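\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\title{Constructing simple $C^*$-algebras of arbitrary spectral dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\dens}{dens}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
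\newcommand{\Ko}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ox}{\otimes}

\begin{document}
\maketitle

\begin{abstract}
A finitely summable spectral triple forces its $C^*$-algebra to have an amenable trace. We find a second obstruction to summability and show that it can set in at essentially any scale. For concave functions $g$ ranging from $\log t$ to $t/(\log t)^{1/2+\epsilon}$, we construct a simple monotracial $C^*$-algebra, weakly dense in the hyperfinite $\mathrm{II}_1$ factor, on which the eigenvalues of a spectral triple can grow like $g$ but no faster, whichever representation and dense subalgebra are used. In particular, the converse of Connes' theorem fails for simple $C^*$-algebras. The exponent $1/2$ is sharp: beyond it a simple $C^*$-algebra is quasidiagonal and all restrictions disappear. We deduce that the spectral dimensions of simple $C^*$-algebras form exactly the set $\{0\}\cup[1,\infty]$.
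\end{abstract}

\tableofcontents

\parskip=6pt
\parindent=0pt

\section{Introduction}
\label{sec:intro}

Summability plays the role of dimension in noncommutative geometry, and it has been known since Connes' paper \cite{Con} that it is constrained by measure theory: a unital $C^*$-algebra carrying a finitely summable spectral triple has an amenable trace. Voiculescu \cite{Voi} and Goffeng, Rennie and Usachev \cite{GRU} obtain a trace from much less. The latter authors attach to an $\Li_1$-summable spectral triple $(\A,\H,\D)$ the critical exponent
$$
\beta_\D:=\inf\{t>0:\Tr(P_\D\e^{-t\D})<\infty\},\qquad P_\D:=\chi_{[0,\infty)}(\D).
$$
Under divergence and analyticity assumptions they construct a KMS state at inverse temperature $\beta_\D$, which is a trace when $\beta_\D=0$.

These results give a necessary condition in the problem of deciding which $C^*$-algebras carry finite-dimensional geometries, see \cite{DGL,GM}. They leave two questions. Does a simple $C^*$-algebra with an amenable trace always have a finitely summable spectral triple? And when it has one, can the algebra itself dictate the degree of summability? To make the second question precise, define the \emph{spectral dimension} of a unital $C^*$-algebra by
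$$
\sdim(A):=\inf\{p>0: A\mbox{ admits a $p$-summable spectral triple}\}\in[0,\infty].
$$
Lower bounds on $\sdim(A)$ are hard to come by, because both the representation and the dense subalgebra are free to vary. Growth estimates for a given set of generators are usually destroyed by an arbitrarily small perturbation of the generators. We know of no earlier example of a simple $C^*$-algebra with $0<\sdim(A)<\infty$.

This paper answers both questions. We construct simple $C^*$-algebras that all have the same measure theory, namely a unique trace generating the hyperfinite factor, and whose best possible summability is prescribed up to a multiplicative constant.

\subsection{Main results}

Spectral triples are unital throughout, and summability refers to the usual operator trace. As in \cite{GRU}, $\cL_\psi$ is the ideal of compact operators whose singular values satisfy $\mu(t,T)=O(\psi(t))$, and a spectral triple is $\psi$-summable if $(1+\D^2)^{-1/2}\in\cL_\psi$. We say that $\cL_\psi$ is the \emph{optimal ideal} of $A$ if $A$ has a $\psi$-summable spectral triple, and every spectral triple on $A$ satisfies
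\begin{equation}
\label{eq:optimal}
\inf_{t\geq 0}\ \mu\big(t,(1+\D^2)^{-1/2}\big)/\psi(t)>0.
\end{equation}
In this case, an operator ideal contains the resolvent of some spectral triple on $A$ if and only if it contains $\cL_\psi$.

We call $\psi$ \emph{admissible} if $\psi=1/g$ for an increasing concave function $g:[0,\infty)\to(0,\infty)$ with
\begin{equation}
\label{eq:admissible}
\inf_{t\geq1}\big(g(2t)-g(t)\big)>0
\qquad\mbox{and}\qquad
\int_2^\infty\frac{g(t)}{t^2\sqrt{\log t}}\,\mathrm{d}t<\infty.
\end{equation}
After a translation of the variable, we can take $g(t)=(\log t)^s$ for $s\geq1$, or $g(t)=t^{1/d}$ for $d>1$, or $g(t)=t/(\log t)^b$ for $b>1/2$. The first two choices give the ideals $\Li_s$ and $\cL^{(d,\infty)}$.

\begin{mainthm}
\label{main:realize}
For every admissible $\psi$ there is a separable unital $C^*$-algebra $A_\psi$ with the following properties.
\begin{enumerate}
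\item $A_\psi$ is simple and has a unique tracial state $\tau$, and $\pi_\tau(A_\psi)''$ is the hyperfinite $\mathrm{II}_1$ factor. In particular $\tau$ is faithful and amenable.
\item $A_\psi$ has a regular $\psi$-summable spectral triple with non-zero index pairing.
\item For every spectral triple $(\A,\H,\D)$ on $A_\psi$, or on a $C^*$-algebra containing $A_\psi$ unitally, there is a $C>0$ such that for all eigenvalues $\lambda$ of $\D$ and all $t\geq 1$, at least $t$ eigenvalues of $\D$ (with multiplicity) lie within distance $C/\psi(t)$ of $\lambda$.
\end{enumerate}
In particular, $\cL_\psi$ is the optimal ideal of $A_\psi$.
\end{mainthm}

Parts 1 and 2 are proved in Theorem \ref{thm:model} and part 3 in Theorem \ref{thm:lower}. For instance, for each real $d>1$ there is a simple $C^*$-algebra which has a $p$-summable spectral triple exactly when $p>d$. The logarithmic end of the scale shows that the theorems of Connes, Voiculescu and Goffeng--Rennie--Usachev have no converse, even for simple algebras.

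\begin{mainthm}
\label{main:log}
There is a simple separable unital $C^*$-algebra, with a unique and amenable tracial state, which has no $\Li_{(0),1}$-summable spectral triple, and so no finitely summable one. Every spectral triple on it with $\Tr(P_\D)=\infty$ has $\beta_\D>0$.
\end{mainthm}

This is Corollary \ref{cor:log}. On this algebra, the construction of \cite{GRU} never reaches inverse temperature zero from an ordinary spectral triple, although a trace is available.

The scale cannot be continued below $\log t$, since every separable unital $C^*$-algebra has an $\Li_1$-summable spectral triple. At the other end there is a threshold, which explains the square root in \eqref{eq:admissible}.

\begin{mainthm}
\label{main:qd}
For a simple separable unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ has a spectral triple with $\displaystyle\liminf_{r\to\infty}\frac{\Tr\chi_{[-r,r]}(\D)}{r\sqrt{\log r}}=0$.
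\item $A$ is quasidiagonal.
\item $A$ has a $\psi$-summable spectral triple for every decreasing $\psi:[0,\infty)\to(0,\infty)$.
\end{enumerate}
The equivalence fails if $\sqrt{\log r}$ is replaced by $(\log r)^b$ for any $b>1/2$.
\end{mainthm}

Together these results determine the range of the spectral dimension.

\begin{mainthm}
\label{main:range}
The values of $\sdim$ on simple separable unital $C^*$-algebras form the set $\{0\}\cup[1,\infty]$, and the value $0$ is taken precisely on the quasidiagonal ones. Moreover, $\cL^{(d,\infty)}$ is the optimal ideal of such an algebra if and only if $d>1$, and $\Li_s$ is if and only if $s\geq1$.
\end{mainthm}

Theorems \ref{main:qd} and \ref{main:range} are proved in Section \ref{sec:qd}.

\begin{rmk}
A simple separable unital exact $C^*$-algebra with an amenable trace is quasidiagonal if it satisfies the UCT \cite{Gabe,TWW}. Simple exact UCT algebras therefore have spectral dimension $0$ or $\infty$, and the algebras $A_\psi$ necessarily lie outside this class. We do not decide whether nuclear examples exist, nor what happens at the borderline $g(t)=t/\sqrt{\log t}$. We also impose no condition on the metric that a spectral triple induces on the state space.
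\end{rmk}

\subsection{Connection to earlier work}

Lower bounds on summability over a \emph{fixed} dense subalgebra, such as a group ring, go back to \cite{Con,Voi}; see also \cite{Brown} for the role of amenable traces. An equivariant version of $\sdim$ is studied by Chakraborty and Pal \cite{CP}. Goffeng and Mesland \cite{GM} exhibit a $K$-homology class on a commutative algebra which is not finitely summable over any dense subalgebra. Our bounds differ in that they hold for all spectral triples, including those representing zero in $K$-homology.

In the opposite direction, Christensen and Ivan \cite{CI} showed that on AF algebras the eigenvalues can grow arbitrarily fast, and Skalski and Zacharias \cite{SZ} constructed spectral triples on quasidiagonal algebras. The implication $2\Rightarrow3$ in Theorem \ref{main:qd} belongs to this line of work and is close to results of Blackadar and Kirchberg \cite{BK}; it is included for completeness. The implication $1\Rightarrow2$ combines a counting argument with Berg's technique \cite{Berg}.

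Our main debt is to Ozawa's proof \cite{Oz}, building on Wassermann \cite{Was}, that the hyperfinite factor is not quasidiagonal. From it we take the representations of $\mathrm{SL}_3(\Z)$ used below, the Kazhdan projections onto identity vectors, and the way of linking such projections across different dimensions. Moradi \cite{Mor} derives exact rank recurrences from these projections, and Theorem \ref{thm:obstruction} can be viewed as a spectrally localized counterpart of such recurrences. That there are $\e^{cd^2}$ well separated quantum expanders of dimension $d$ was discovered by Pisier \cite{Pis}; we use an elementary form of this fact. The layout of our operators on $\Z$ imitates the regular Toeplitz sequences of \cite{JK}. The new steps are the passage from these projections to eigenvalue counts, and the design of a simple algebra for which the resulting bound is attained.

\subsection{Structure of the paper}

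Section \ref{sec:prelim} collects the background. The obstruction is formulated for general $C^*$-algebras in Section \ref{sec:obstruction}. We build $A_\psi$ and its spectral triple in Section \ref{sec:construction}, and apply the obstruction to $A_\psi$ in Section \ref{sec:optimal}. Section \ref{sec:qd} treats the quasidiagonal regime.

\subsection{Notations}

\begin{tabular}{ll}
$\Ko$ & compact operators\\
$\Li_s$, $\Li_{(0),s}$ & operators with $\mu(t,T)=O((\log t)^{-s})$, respectively $o((\log t)^{-s})$\\
$\cL^{(d,\infty)}$ & operators with $\mu(t,T)=O(t^{-1/d})$\\
$\sigma_t$ & the flow $x\mapsto\e^{it\D}x\e^{-it\D}$\\
$N_\D(\lambda,r)$ & number of eigenvalues of $\D$ in $[\lambda-r,\lambda+r]$, with multiplicity\\
$(e_x)_{x\in\Z}$, $(f_a)_{a=1}^d$ & standard bases of $\ell^2(\Z)$ and $\C^d$\\
$1_E$, $\dens(E)$ & projection onto $\ell^2(E)$, and density, of a periodic set $E\subseteq\Z$\\
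$\alpha\to\beta$ & there is an arrow from the vertex $\alpha$ to the vertex $\beta$
\end{tabular}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Spectral triples and counting functions}
\label{sub:counting}

A spectral triple $(\A,\H,\D)$ on a unital $C^*$-algebra $A$ consists of a unital representation of $A$ on a non-zero Hilbert space $\H$, a self-adjoint operator $\D$ with compact resolvent, and a dense $*$-subalgebra $\A\subseteq A$ whose elements preserve $\Dom(\D)$ and have bounded commutators with $\D$. It is $p$-summable if $(1+\D^2)^{-p/2}$ is trace class. It is regular if all iterated commutators of $|\D|$ with elements of $\A$ and $[\D,\A]$ are bounded.

We let $\D$ act diagonally on $\C^n\ox\H$. For a rectangular matrix $x$ of bounded operators on $\H$, put
$$
\Lip(x):=\sup_{t\neq0}\|\sigma_t(x)-x\|/|t|.
$$
This is finite if and only if $x$ preserves the domain of $\D$ and $[\D,x]$ is bounded, and then $\Lip(x)=\|[\D,x]\|$, see \cite[Proposition 3.2.55]{BR}. For a scalar matrix $b$ we have $\Lip(b\ox x)\leq\|b\|\Lip(x)$.

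A family of such matrices $(x_i)$, of varying sizes, is \emph{uniformly Lipschitz} if $\sup_i(\|x_i\|+\Lip(x_i))<\infty$. This property passes to sums, products and adjoints. Suppose that $(h_i)$ is uniformly Lipschitz and self-adjoint, with spectra in a fixed compact set, and that $f$ is holomorphic near that set. Then $(f(h_i))$ is uniformly Lipschitz, by Cauchy's formula and the estimate $\Lip(x^{-1})\leq\|x^{-1}\|^2\Lip(x)$.

Let $p$ be a projection with $\Lip(p)<\infty$. The operator $p\D p+(1-p)\D(1-p)$ is a bounded perturbation of $\D$ commuting with $p$. Hence $\D_p:=p\D p$ is self-adjoint with compact resolvent on the range of $p$. We write $N_p(\lambda,r):=N_{\D_p}(\lambda,r)$, so that $N_{p\oplus q}=N_p+N_q$. By the spectral theorem,
\begin{equation}
\label{eq:minmax}
N_p(\lambda,r)=\max\big\{\dim X: X\subseteq\Dom(\D_p),\ \|(\D_p-\lambda)\xi\|\leq r\|\xi\|\mbox{ for all }\xi\in X\big\}.
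\end{equation}

\subsection{Operators of finite propagation}

Let $\D$ be self-adjoint with compact resolvent. A bounded operator $x$ has \emph{propagation at most $R$} if $\langle\eta,x\xi\rangle=0$ whenever $\xi$ and $\eta$ are eigenvectors of $\D$ whose eigenvalues differ by more than $R$. The operators of finite propagation form a $*$-algebra.

\begin{lemma}
\label{lem:bernstein}
If $x$ has finite propagation, then $\Lip(x)<\infty$, and $[\D,x]$ and $[|\D|,x]$ are bounded operators of finite propagation.
\end{lemma}

\begin{proof}
Let $x$ have propagation at most $R$, and let $\xi,\eta$ be unit vectors in the span of the eigenvectors. The function $t\mapsto\langle\eta,\sigma_t(x)\xi\rangle$ is an exponential sum with frequencies in $[-R,R]$, and it is bounded by $\|x\|$. By Bernstein's inequality its derivative is bounded by $R\|x\|$. Thus $\Lip(x)\leq R\|x\|$. The same applies to $|\D|$, with respect to which $x$ also has propagation at most $R$. Neither commutator creates new non-zero matrix entries.
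\end{proof}

The next statement is a standard use of filtrations, compare \cite{Con,Voi}.

\begin{prop}
\label{prop:liexists}
Every separable unital $C^*$-algebra has an $\Li_1$-summable spectral triple.
\end{prop}

\begin{proof}
Take a representation with a cyclic vector $\xi$, and self-adjoint generators $a_1,a_2,\ldots$. Give $a_k$ the weight $k$, and let $\H_n$ be the span of the words of total weight at most $n$ applied to $\xi$. Then $\dim\H_n\leq2^n$. For the operator $\D$ equal to $n$ on $\H_n\ominus\H_{n-1}$, the generator $a_k$ has propagation at most $k$. Now apply Lemma \ref{lem:bernstein}.
\end{proof}

\subsection{Property (T) and sign matrices}
\label{sub:T}

Fix a finite symmetric generating set $S$ of $\Gamma:=\mathrm{SL}_3(\Z)$ containing the identity. Since $\Gamma$ has property (T) \cite{BHV}, there is a $\theta<1$ such that for every unitary representation $\pi$ of $\Gamma$ and all $m\geq 1$,
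\begin{equation}
\label{eq:gap}
\Big\|\Big(\frac1{|S|}\sum_{\gamma\in S}\pi(\gamma)\Big)^m-P_\pi\Big\|\leq\theta^m,
\end{equation}
where $P_\pi$ is the projection onto the invariant vectors.

For a prime $q$, the group $\Gamma$ acts doubly transitively on the projective plane over $\mathbb{F}_q$. The functions with sum zero therefore carry an irreducible representation $\rho_d$ of dimension $d=q^2+q$, which we realize by real orthogonal matrices on $\C^d$. By Schur's lemma, $\rho_d\ox\rho_{d'}$ has no non-zero invariant vector if $d\neq d'$. If $d=d'$, the invariant vectors are the multiples of
$$
\Omega_d:=d^{-1/2}\sum_{a=1}^d f_a\ox f_a.
$$
For $n\geq1$, put $d(n):=q^2+q$, where $q$ is the least prime with $q\geq2n^{1/4}$. By Bertrand's postulate $q\leq4n^{1/4}$, so
\begin{equation}
\label{eq:dn}
4\sqrt n\leq d(n)\leq20\sqrt n\qquad\mbox{and}\qquad 6\leq d(n)\leq d(n+1)\leq9d(n).
\end{equation}

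\begin{lemma}
\label{lem:signs}
For $d\geq6$ there is a set $\mathcal W_d$ of at least $2^{1+d^2/16}$ real $d\times d$ matrices of norm at most $8$, such that $\Tr(w^Tw)=d$ and $|\Tr(w^Tw')|\leq d/2$ for distinct $w,w'\in\mathcal W_d$.
\end{lemma}

\begin{proof}
Let $X$ be a matrix of independent uniform signs. For real unit vectors $\xi,\eta$, Hoeffding's inequality gives $|\langle\eta,X\xi\rangle|>4\sqrt d$ with probability at most $2\e^{-8d}$. The unit sphere of $\R^d$ has a $1/4$-net with at most $9^d$ points, and $\|X\|$ is at most twice the maximum of $|\langle\eta,X\xi\rangle|$ over the net. Hence at least half of all sign matrices have norm at most $8\sqrt d$.

Among these, choose a maximal family with $|\Tr(X^TX')|\leq d^2/2$ for $X\neq X'$. By Hoeffding's inequality, each member excludes at most a fraction $2\e^{-d^2/8}$ of all sign matrices. So the family has at least $\frac14\e^{d^2/8}\geq2^{1+d^2/16}$ members. Divide them by $\sqrt d$.
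\end{proof}

\section{Eigenvalue counts from uniform families of projections}
\label{sec:obstruction}

An equivalence between two projections over $A$ can be made Lipschitz, and then moves the eigenvalues of the compressed Dirac operators by a bounded amount. In this section we isolate a condition under which infinitely many equivalences share the same bound. The condition involves only the $C^*$-algebra.

\subsection{Uniform families}

\begin{defn}
Let $(x_i)_{i\in I}$ be a family of rectangular matrices, of arbitrary sizes, over a unital $C^*$-algebra $A$. We call it \emph{uniform} if for each $\epsilon>0$ there are $a_1,\ldots,a_K\in A$ and scalar matrices $b_{i,k}$ with $\sup_{i,k}\|b_{i,k}\|<\infty$ such that
$$
\Big\|x_i-\sum_{k=1}^Kb_{i,k}\ox a_k\Big\|\leq\epsilon\quad\mbox{for all }i\in I.
$$
\end{defn}

Finite families are uniform. Uniformity passes to sums, products, adjoints, bounded scalar multiples, and limits that are uniform in $i$. It is also preserved by reindexing, by finite unions, and by forming block matrices with a bounded number of blocks.

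Now fix a spectral triple $(\A,\H,\D)$ on $A$. By density, the $a_k$ in the definition can be taken from $\A$. Thus a uniform family lies within any prescribed distance of a uniformly Lipschitz family.

\begin{lemma}
\label{lem:smoothing}
If $(p_i)$ is a uniform family of projections, there is a uniformly Lipschitz family of projections $(p_i')$ with $\|p_i-p_i'\|\leq1/10$.
\end{lemma}

\begin{proof}
Take a self-adjoint uniformly Lipschitz family $(h_i)$ with $\|h_i-p_i\|\leq1/20$. The spectra lie within $1/20$ of $\{0,1\}$, so $p_i':=\chi_{(1/2,\infty)}(h_i)$ will do.
\end{proof}

We call any such family $(p_i')$ a \emph{smoothing} of $(p_i)$.

\begin{prop}
\label{prop:compare}
Let $(p_i)$ and $(q_i)$ be uniform families of projections with smoothings $(p_i')$ and $(q_i')$. Let $(V_i)$ be a uniform family with $V_i^*V_i=p_i$ and $V_iV_i^*\leq q_i$. Then there is a $C$ such that
$$
N_{p_i'}(\lambda,r)\leq N_{q_i'}(\lambda,r+C)\quad\mbox{for all $i$, all $\lambda\in\R$ and all $r\geq0$}.
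$$
\end{prop}

\begin{proof}
Choose a uniformly Lipschitz family $(x_i)$ with $\|x_i-V_i\|\leq1/10$, and put $y_i:=q_i'x_ip_i'$. Since $V_i=q_iV_ip_i$, we have $\|y_i-V_i\|\leq3/10$. For $\xi$ in the range of $p_i'$,
$$
\|y_i\xi\|\geq\|p_i\xi\|-\tfrac3{10}\|\xi\|\geq\tfrac35\|\xi\|.
$$
So $z_i:=y_i^*y_i+1-p_i'$ has spectrum in $[1/3,2]$, and it commutes with $p_i'$. The family $U_i:=y_iz_i^{-1/2}$ is therefore uniformly Lipschitz, with $U_i^*U_i=p_i'$ and $q_i'U_i=U_i$. Put $C:=\sup_i\Lip(U_i)$. For $\xi\in\Dom(\D_{p_i'})$ we have
$$
(\D_{q_i'}-\lambda)U_i\xi=U_i(\D_{p_i'}-\lambda)\xi+q_i'[\D,U_i]\xi,
$$
and the claim follows from \eqref{eq:minmax}.
\end{proof}

\subsection{The obstruction}

Let $\Lambda$ be a directed graph in which each vertex emits one or two arrows. A \emph{uniform $\Lambda$-family} in $A$ is a uniform family of projections $(p_\alpha)$ indexed by the vertices, together with a uniform family $(V_\alpha)$ such that
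\begin{equation}
\label{eq:family}
V_\alpha V_\alpha^*=p_\alpha\qquad\mbox{and}\qquad V_\alpha^*V_\alpha=\bigoplus_{\beta:\,\alpha\to\beta}p_\beta.
\end{equation}
A projection $p$ over $A$ is full if $1$ is equivalent to a subprojection of $p^{\oplus m}$ for some $m$. This holds for every non-zero $p$ when $A$ is simple.

\begin{thm}
\label{thm:obstruction}
Let $A$ contain a uniform $\Lambda$-family, and let $o$ be a vertex such that $p_o\in M_d(A)$ is full. For every spectral triple $(\A,\H,\D)$ on $A$ there is a $C>0$ with the following property. For each eigenvalue $\lambda$ of $\D$, there are non-decreasing functions $N_\alpha:[0,\infty)\to\{0,1,2,\ldots\}$ such that for all $\alpha$ and $r$,
\begin{gather}
\label{eq:arrows}
N_\alpha(r)\leq\sum_{\beta:\,\alpha\to\beta}N_\beta(r+C),\qquad
\sum_{\beta:\,\alpha\to\beta}N_\beta(r)\leq N_\alpha(r+C),\\
\label{eq:root}
N_o(C)\geq1,\qquad N_o(r)\leq d\,N_\D(\lambda,r+C).
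\end{gather}
\end{thm}

\begin{proof}
Let $(p_\alpha')$ be a smoothing of $(p_\alpha)$, and put $N_\alpha(r):=N_{p_\alpha'}(\lambda,r)$. The projections $\bigoplus_{\alpha\to\beta}p_\beta'$ form a smoothing of the projections $\bigoplus_{\alpha\to\beta}p_\beta$. Proposition \ref{prop:compare}, applied to $(V_\alpha^*)$ and to $(V_\alpha)$, gives \eqref{eq:arrows}. Applied to the single relation $p_o\leq1_d$, it gives the second half of \eqref{eq:root}. Applied to fullness, it gives $1\leq N_\D(\lambda,0)\leq mN_o(C)$, and so the integer $N_o(C)$ is at least $1$. None of the four constants depends on $\lambda$, and we take the largest.
\end{proof}

\section{The algebras $A_\psi$ and their spectral triples}
\label{sec:construction}

We shall build a graph with vertices $o_0,o_1,\ldots$ such that \eqref{eq:family} identifies $p_{o_0}$ with a sum of $t_j$ copies of $p_{o_j}$, where $t_j\to\infty$, in $O(g(t_j))$ steps. The vertices will be realized on disjoint periodic subsets of $\Z$, placed so that each arrow changes the function $x\mapsto g(|x|)$ by a bounded amount.

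\subsection{Nearly periodic operators}

All periods below are powers of two. Let $\cP$ be the $*$-algebra on $\ell^2(\Z)$ generated by the bilateral shift and the periodic multiplication operators. It consists of the band matrices commuting with translation by some power of two. Its closure $B$ is a Bunce--Deddens algebra \cite{BD}, the crossed product of the dyadic odometer. It is simple, it has a unique tracial state $\tau_0$, and $\pi_{\tau_0}(B)''$ is the hyperfinite $\mathrm{II}_1$ factor. We have $\tau_0(1_E)=\dens(E)$.

\begin{defn}
A bounded operator $x$ on $\ell^2(\Z)$ is \emph{nearly periodic} if for every finite $F\subseteq\Z$ and $\epsilon>0$ there is a periodic set $E\supseteq F$ with $\dens(E)>1-\epsilon$ and $x1_E\in\cP$.
\end{defn}

\begin{prop}
\label{prop:simple}
Let $\A$ be the $*$-algebra generated by $\cP$ and finitely many operators which, together with their adjoints, are nearly periodic. Then its closure $A$ is separable and simple, it has a unique tracial state $\tau$, and $\pi_\tau(A)''$ is the hyperfinite $\mathrm{II}_1$ factor.
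\end{prop}

\begin{proof}
Separability is clear. We first show that all elements of $\A$ are nearly periodic. For sums, intersect the sets $E$. For a product $xy$, choose $E$ for $y$, $F$ and $\epsilon$, and let $k$ be the band width of $y1_E$. Next choose $E'$ for $x$, $F+[-k,k]$ and $\epsilon/(2k+1)$. The periodic set $E'':=\{n\in E:n+[-k,k]\subseteq E'\}$ contains $F$ and has density greater than $1-2\epsilon$, and $xy1_{E''}=(x1_{E'})(y1_E)1_{E''}\in\cP$.

Given $x\in\A$, we can thus choose periodic sets $E_n\supseteq[-n,n]$ with $\dens(E_n)\to1$ and $x1_{E_n}\in\cP$. If $I$ is a proper closed ideal of $A$, the quotient map is isometric on the simple unital subalgebra $B$. Hence
$$
\|x+I\|\geq\|x1_{E_n}+I\|=\|x1_{E_n}\|\to\|x\|,
$$
and so $I=0$.

Let $\tau$ be any state on $A$ extending $\tau_0$. Since $\tau(1-1_{E_n})\to0$, the Cauchy--Schwarz inequality gives $\tau(x)=\lim_n\tau_0(x1_{E_n})$, so the extension is unique. Similarly,
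$$
\tau(x^*x)=\lim_n\tau_0\big((x1_{E_n})^*(x1_{E_n})\big)=\lim_n\tau_0(x1_{E_n}x^*)\leq\tau(xx^*).
$$
By symmetry and polarization, $\tau$ is a trace. It is the only one, as any tracial state restricts to $\tau_0$ on $B$. Finally, $x1_{E_n}\to x$ boundedly in the $2$-norm of $\tau$, so $\pi_\tau(A)''=\pi_\tau(B)''\cong\pi_{\tau_0}(B)''$.
\end{proof}

\subsection{Choosing the scales}

Fix an admissible $\psi=1/g$. Multiplying $g$ by a constant, we assume that the infimum in \eqref{eq:admissible} is at least $1$. For $n\geq3$, put
$$
\Delta_n:=8\big(g(2^{n-2})-g(2^{n-3})\big)\geq8,\qquad\delta_n:=2^{-n}\Delta_n.
$$
Then $\delta_n$ is the mean slope of $g$ on $[2^{n-3},2^{n-2}]$. By concavity $(\delta_n)$ is non-increasing, and
\begin{equation}
\label{eq:slope}
\mbox{$g$ is $\delta_n$-Lipschitz on $[2^{n-2},\infty)$},\qquad\sum_{m=3}^n\Delta_m\leq8g(2^n).
\end{equation}
Since $\delta_n\leq8\cdot2^{-n}g(2^n)$, the integral condition in \eqref{eq:admissible} gives $\sum_n\delta_n/\sqrt n<\infty$.

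\begin{lemma}
\label{lem:scales}
There are integers $3\leq n_0<n_1<\cdots$ and powers of two $1\leq s_0\leq s_1\leq\cdots$ such that, with $k_j:=n_{j+1}-n_j$ and $L_j:=2^{n_j}/s_j$,
\begin{enumerate}
\item $s_j\delta_{n_j}\leq1$ and $L_j\geq8k_j$;
\item $2^n/s_j\leq4\Delta_n$ whenever $n_j\leq n<n_{j+1}$;
\item $\sum_j\big(2d(n_{j+1})+1\big)/s_j\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $n_0=3$. Given $n_j$, let $k_j$ be the largest integer $k\geq1$ with
$$
8k\leq\Delta_{n_j}\qquad\mbox{and}\qquad\delta_{n_j+k-1}>\delta_{n_j}/2,
$$
and put $n_{j+1}:=n_j+k_j$. Define $s_j\in2^\Z$ by $1/2<s_j\delta_{n_j}\leq1$. Then $L_j\geq\Delta_{n_j}\geq8k_j$, and $1/s_j<2\delta_{n_j}<4\delta_n$ for $n_j\leq n<n_{j+1}$. This proves 1 and 2.

We claim that $\sum_j\sqrt{n_{j+1}}\,\delta_{n_j}<\infty$. First note that
$$
\Sigma:=\sum_j(\sqrt{n_{j+1}}-\sqrt{n_j})\,\delta_{n_j}\leq\sum_n\delta_n/\sqrt n<\infty.
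$$
We distinguish three kinds of indices $j$.
\begin{itemize}
\item Those with $\delta_{n_{j+1}}\leq\delta_{n_j}/2$. By partial summation they contribute at most
$$
2\sum_j\sqrt{n_{j+1}}\,(\delta_{n_j}-\delta_{n_{j+1}})\leq2\big(\Sigma+\sqrt{n_0}\,\delta_{n_0}\big).
$$
\item Those with $k_j\geq n_j$. Here $\sqrt{n_{j+1}}\leq4(\sqrt{n_{j+1}}-\sqrt{n_j})$, so they contribute at most $4\Sigma$.
\item The remaining ones. Maximality of $k_j$ gives $\Delta_{n_j}<8(k_j+1)\leq8n_j$. The $j$-th term is then at most $8n_j\sqrt{2n_j}\,2^{-n_j}$, which is summable.
\end{itemize}
This proves the claim. By \eqref{eq:dn} the series in 3 converges. Discarding finitely many initial terms and renumbering, we obtain 3, which also forces $s_j\geq1$.
\end{proof}

\begin{lemma}
\label{lem:partition}
There is a partition $\Z=\bigsqcup_{j\geq0}Z_j$ such that $Z_j$ is a union of at least $2d(n_{j+1})$ residue classes modulo $s_j$, and $\sum_j\dens(Z_j)=1$.
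\end{lemma}

\begin{proof}
Put $r_j:=\sum_{i\geq j}(2d(n_{i+1})+1)/s_i$ and $R_0:=\Z$. Suppose that $R_j$ is $s_j$-periodic of density at least $r_j$. It then consists of more than $\lceil s_jr_{j+1}\rceil+2d(n_{j+1})$ classes modulo $s_j$. Let $R_{j+1}$ be the union of $\lceil s_jr_{j+1}\rceil$ of them, chosen so as to omit a point of $R_j$ of least absolute value. Put $Z_j:=R_j\setminus R_{j+1}$. The set $R_{j+1}$ is $s_{j+1}$-periodic, with density between $r_{j+1}$ and $r_{j+1}+1/s_j$. Thus $\dens(R_j)\to0$, and $\bigcap_jR_j=\emptyset$ by the choice of the omitted points.
\end{proof}

\subsection{The graph}
\label{sub:graph}

The vertices of $\Lambda$ are triples of integers $(j,l,c)$. We call $j\geq0$ the \emph{stage}. There are two kinds of vertices.
\begin{itemize}
\item \emph{Branching vertices}: $0\leq l<k_j$ and $0\leq c<2^lL_j$, with $c\equiv L_j/2+l$ modulo $L_j$. Such a vertex emits the two arrows
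$$
(j,l,c)\to(j,\,l+1,\,c+1+\epsilon2^lL_j),\qquad\epsilon=0,1.
$$
We write $o_j:=(j,0,L_j/2)$.
\item \emph{Line vertices}: $l=k_j$ and $L_j/2+k_j\leq c\leq(2^{k_j}-\frac12)L_j+k_j$. The \emph{middle} vertex is the one with $c=2^{k_j-1}L_j$, and it emits one arrow, to $o_{j+1}$. Every other line vertex emits one arrow, to its neighbour $(j,k_j,c\pm1)$ in the direction of the middle vertex.
\end{itemize}
In words, stage $j$ is a binary tree of depth $k_j$ with root $o_j$. Its $2^{k_j}$ leaves sit at intervals $L_j$ along a line of length $(2^{k_j}-1)L_j$, and this line flows into the next root. No vertex receives more than three arrows.

For $\alpha=(j,l,c)$, put $n(\alpha):=n_j+l$ and $d_\alpha:=d(n(\alpha))$. For an arrow $\alpha\to\beta$, define $t_{\alpha\beta}:\Z\to\Z$ by $t_{\alpha\beta}(y)=2y+\epsilon$ if $\alpha$ is a branching vertex, and by $t_{\alpha\beta}(y)=y$ otherwise. Since $n(\beta)-n(\alpha)\in\{0,1\}$, we have $d_\alpha\leq d_\beta\leq9d_\alpha$.

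We now place the vertices in $\Z$. The \emph{cells} of stage $j$ are the intervals $I_j(c):=\Z\cap[cs_j,(c+1)s_j)$, for $c\in\Z$. The \emph{$y$-th cell} of $\alpha=(j,l,c)$ is
$$
I_j(c+2^lL_jy)=I_j(c)+2^{n(\alpha)}y,\qquad y\in\Z.
$$

\begin{lemma}
\label{lem:cells}
The cells have the following properties.
\begin{enumerate}
\item A cell of stage $j$ belongs to at most one branching vertex and at most one line vertex of stage $j$.
\item The cells of a vertex of stage $j$ do not meet $(-2^{n_j-2},2^{n_j-2})$.
\item If $\alpha\to\beta$, the $t_{\alpha\beta}(y)$-th cell of $\alpha$ is adjacent to the $y$-th cell of $\beta$ when the stages agree, and is contained in it otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For a branching vertex, the number of the cell modulo $L_j$ determines $l$, and modulo $2^lL_j$ it determines $c$. For a line vertex, the number modulo $2^{k_j}L_j$ determines $c$. This is 1.

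If $I_j(c')$ belongs to a vertex of stage $j$, then $c'\geq L_j/2$ or $c'\leq-L_j/2+k_j$. As $k_j+1\leq L_j/4$ and $L_js_j=2^{n_j}$, statement 2 follows.

Within a stage, 3 is immediate from the formulas for the arrows. The $y$-th cells of the middle vertex of stage $j$ and of $o_{j+1}$ both begin at $2^{n_{j+1}}(y+\frac12)$, and $s_j\leq s_{j+1}$.
\end{proof}

\subsection{The algebra and its spectral triple}

For $\alpha=(j,l,c)$, let $x_{\alpha,1},\ldots,x_{\alpha,d_\alpha}$ be the first $d_\alpha$ points of $Z_j\cap I_j(c)$ if $\alpha$ is a branching vertex, and the last $d_\alpha$ points if it is a line vertex. Define isometries
$$
J_\alpha:\C^{d_\alpha}\ox\ell^2(\Z)\to\ell^2(\Z),\qquad J_\alpha(f_a\ox e_y):=e_{x_{\alpha,a}+2^{n(\alpha)}y}.
$$
By Lemma \ref{lem:partition} and Lemma \ref{lem:cells}(1), their ranges are supported on pairwise disjoint sets. In particular, at most $2^n$ vertices have $n(\alpha)=n$. If $d_\alpha=d$ then $n(\alpha)\leq d^2/16$ by \eqref{eq:dn}, so fewer than $2^{1+d^2/16}$ vertices have $d_\alpha=d$. By Lemma \ref{lem:signs} we can therefore choose pairwise distinct matrices $w_\alpha\in\mathcal W_{d_\alpha}$.

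For an arrow $\alpha\to\beta$, let $T_{\alpha\beta}$ be the isometry $e_y\mapsto e_{t_{\alpha\beta}(y)}$, and let $\kappa_{\alpha\beta}:\C^{d_\beta}\to\C^{d_\alpha}$ be the projection onto the first $d_\alpha$ coordinates. We define
\begin{align*}
u_\gamma&:=\sum_\alpha J_\alpha(\rho_{d_\alpha}(\gamma)\ox1)J_\alpha^*\quad(\gamma\in S),&
w&:=\sum_\alpha J_\alpha(w_\alpha\ox1)J_\alpha^*,\\
v&:=\sum_{\alpha\to\beta}J_\alpha(\kappa_{\alpha\beta}\ox T_{\alpha\beta})J_\beta^*.
\end{align*}
The sums converge strongly to bounded operators; for $v$ this is because $\Lambda$ has bounded degree.

\begin{defn}
We let $\A_\psi$ be the $*$-algebra generated by $\cP$, $v$, $w$ and the $u_\gamma$, and $A_\psi$ its norm closure. We define $\D_\psi$ on $\ell^2(\Z)$ by $\D_\psi e_x:=g(x)e_x$ for $x\geq0$ and $\D_\psi e_x:=-g(|x|)e_x$ for $x<0$.
\end{defn}

\begin{thm}
\label{thm:model}
The $C^*$-algebra $A_\psi$ is separable and simple, with a unique tracial state whose GNS representation generates the hyperfinite $\mathrm{II}_1$ factor. The triple $(\A_\psi,\ell^2(\Z),\D_\psi)$ is a regular $\psi$-summable spectral triple with non-zero index pairing.
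\end{thm}

\begin{proof}
Each single term in the sums defining $u_\gamma$, $w$ and $v$ is a periodic band matrix. Multiplying one of these operators, or its adjoint, by the projection onto $\ell^2(Z_0\cup\cdots\cup Z_j)$ leaves finitely many terms. By Lemma \ref{lem:partition} the generators and their adjoints are nearly periodic, and Proposition \ref{prop:simple} gives the first assertion.

The shift has finite propagation for $\D_\psi$ because $g$ is concave, and hence so have all elements of $\cP$. Now suppose that $u_\gamma$, $w$ or $v$ has a non-zero matrix entry at $(x,x')$. By Lemma \ref{lem:cells}, there is a $j$ such that $x$ and $x'$ lie in one cell, or in two adjacent cells, of stage $j$, and these cells avoid $(-2^{n_j-2},2^{n_j-2})$. So $x$ and $x'$ have the same sign, and \eqref{eq:slope} gives
$$
\big|g(|x|)-g(|x'|)\big|\leq2s_j\delta_{n_j}\leq2.
$$
Thus all of $\A_\psi$ has finite propagation, and the triple is a regular spectral triple by Lemma \ref{lem:bernstein}. It is $\psi$-summable because $g(2t)\leq2g(t)$. The compression of the bilateral shift by $P_{\D_\psi}$ is the unilateral shift, which has index $-1$.
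\end{proof}

\section{Optimality of the spectral triples}
\label{sec:optimal}

\subsection{A uniform $\Lambda$-family in $A_\psi$}

Define isometries and projections
$$
W_\alpha:\ell^2(\Z)\to\C^{d_\alpha}\ox\ell^2(\Z),\quad W_\alpha\xi:=(1\ox J_\alpha)(\Omega_{d_\alpha}\ox\xi),\qquad p_\alpha:=W_\alpha W_\alpha^*.
$$
Suppose that $x$ is an operator with $J_\alpha^*xJ_\beta=b\ox T$, and that $b'$ is a scalar matrix of the same size as $b$. Then
\begin{equation}
\label{eq:entry}
W_\alpha^*(b'\ox x)W_\beta=\big\langle\Omega_{d_\alpha},(b'\ox b)\Omega_{d_\beta}\big\rangle T=\frac{\Tr(b^Tb')}{\sqrt{d_\alpha d_\beta}}\,T.
\end{equation}

\begin{prop}
\label{prop:uniform}
The projections $p_\alpha$ lie in $M_{d_\alpha}(A_\psi)$, and they are part of a uniform $\Lambda$-family in $A_\psi$.
\end{prop}

\begin{proof}
The family $h_\alpha:=|S|^{-1}\sum_{\gamma\in S}\rho_{d_\alpha}(\gamma)\ox u_\gamma$ is uniform. On the range of $1\ox J_\beta$, the operator $h_\alpha$ is the average over $S$ of the representation $\rho_{d_\alpha}\ox\rho_{d_\beta}\ox1$. It vanishes on the orthogonal complement of these ranges. By Subsection \ref{sub:T},
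$$
\|h_\alpha^m-Q_\alpha\|\leq\theta^m,\qquad\mbox{where}\quad Q_\alpha:=\sum_{\beta:\,d_\beta=d_\alpha}p_\beta.
$$
Hence $(Q_\alpha)$ is a uniform family over $A_\psi$. Next, \eqref{eq:entry} gives
$$
Y_\alpha:=Q_\alpha(w_\alpha\ox w)Q_\alpha=\sum_{\beta:\,d_\beta=d_\alpha}\frac{\Tr(w_\beta^Tw_\alpha)}{d_\alpha}\,p_\beta.
$$
The $p_\beta$ in this sum are mutually orthogonal. The coefficient of $p_\alpha$ is $1$, and the others have modulus at most $1/2$. So $\|Y_\alpha^m-p_\alpha\|\leq2^{-m}$, and $(p_\alpha)$ is a uniform family over $A_\psi$.

For an arrow $\alpha\to\beta$, another use of \eqref{eq:entry} shows that
$$
V_{\alpha\beta}:=W_\alpha T_{\alpha\beta}W_\beta^*=\sqrt{d_\beta/d_\alpha}\;p_\alpha(\kappa_{\alpha\beta}\ox v)p_\beta.
$$
Since $d_\beta/d_\alpha\leq9$, this family is uniform. Let $V_\alpha$ be the row formed by the one or two operators $V_{\alpha\beta}$. For fixed $\alpha$, the ranges of the isometries $T_{\alpha\beta}$ are orthogonal and span $\ell^2(\Z)$. This gives \eqref{eq:family}.
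\end{proof}

\subsection{The lower bound}

\begin{thm}
\label{thm:lower}
Let $(\A,\H,\D)$ be a spectral triple on a $C^*$-algebra $A$ containing $A_\psi$ unitally. Then there is a $C'>0$ such that
$$
N_\D\big(\lambda,C'g(t)\big)\geq t\quad\mbox{for all eigenvalues $\lambda$ of $\D$ and all $t\geq1$}.
$$
In particular, \eqref{eq:optimal} holds.
\end{thm}

\begin{proof}
The family in Proposition \ref{prop:uniform} is a uniform $\Lambda$-family in $A$, and $p_{o_0}$ is full because $A_\psi$ is simple. Take $C$ from Theorem \ref{thm:obstruction} with $o=o_0$, fix an eigenvalue $\lambda$, and let $N_\alpha$ be the corresponding functions. Write $\ell_j:=2^{k_j}L_j$.

Iterating \eqref{eq:arrows} through the tree of stage $j$ gives
\begin{equation}
\label{eq:tree}
N_{o_j}(r)\leq\sum_{\beta}N_\beta(r+Ck_j),\qquad\sum_{\beta}N_\beta(r)\leq N_{o_j}(r+Ck_j),
\end{equation}
where $\beta$ runs over the $2^{k_j}$ leaves. A line vertex emits a single arrow, along which \eqref{eq:arrows} can be used in both directions. Thus
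\begin{equation}
\label{eq:line}
N_\beta(r)\leq N_{\beta'}(r+Cm)
\end{equation}
whenever $\beta$ and $\beta'$ are joined by an unoriented path of at most $m$ such arrows. Every leaf of stage $j$ is joined to $o_{j+1}$ in this way by a path of length at most $\ell_j-L_j+1\leq\ell_j-k_j$. Summing \eqref{eq:line} over the leaves and using \eqref{eq:tree}, we get
\begin{equation}
\label{eq:down}
2^{k_j}N_{o_{j+1}}(r)\leq N_{o_j}(r+C\ell_j).
\end{equation}

Now suppose that $N_{o_j}(r)\geq1$. The functions are integer valued, so by \eqref{eq:tree} there is a leaf $\beta$ with $N_\beta(r+Ck_j)\geq1$. Moving from $\beta$ to $o_{j+1}$ gives
\begin{equation}
\label{eq:up}
N_{o_{j+1}}(r+C\ell_j)\geq1.
\end{equation}
Alternatively, let $1\leq M\leq2^{k_j}$ be an integer. There are $M$ leaves within distance $(M-1)L_j$ of $\beta$. Moving to each of them and returning to the root, and using $2k_j\leq L_j$, gives
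\begin{equation}
\label{eq:across}
N_{o_j}(r+CML_j)\geq M.
\end{equation}

Given $n\geq n_0$, choose $j$ with $n_j\leq n<n_{j+1}$, and put $M:=2^{n-n_j}$ and $R:=\sum_{i<j}\ell_i$. We start from $N_{o_0}(C)\geq1$, apply \eqref{eq:up} $j$ times, then \eqref{eq:across} once, and then \eqref{eq:down} $j$ times. The result is
$$
N_{o_0}\big(C(1+2R+ML_j)\big)\geq M2^{n_j-n_0}=2^{n-n_0}.
$$
By Lemma \ref{lem:scales}(2), we have $ML_j=2^n/s_j\leq4\Delta_n$ and $\ell_i=2^{n_{i+1}}/s_i\leq8\Delta_{n_{i+1}-1}$. So \eqref{eq:slope} gives
$$
2R+ML_j\leq16\sum_{m=3}^n\Delta_m\leq128\,g(2^n).
$$
Together with \eqref{eq:root}, this yields
$$
N_\D\big(\lambda,\,2C+128\,Cg(2^n)\big)\geq2^n/K,\qquad K:=2^{n_0}d(n_0).
$$
For $t\geq1$, choose $n$ with $Kt\leq2^n<2Kt$. By concavity $g(2^n)\leq2Kg(t)$, and $g(t)\geq g(0)>0$. The stated bound follows.

Finally, fix one eigenvalue $\lambda$. For $t\geq0$, the operator $|\D|$ has at least $t+1$ eigenvalues not exceeding $|\lambda|+C'g(t+1)=O(g(t))$. This is \eqref{eq:optimal}.
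\end{proof}

Theorems \ref{thm:model} and \ref{thm:lower} together prove Theorem \ref{main:realize}.

\subsection{Consequences for heat traces and dimension}

\begin{corl}
\label{cor:log}
Let $\psi(t)=1/\log(2+t)$. Then $A_\psi$ has no $\Li_{(0),1}$-summable spectral triple, and every spectral triple on $A_\psi$ with $\Tr(P_\D)=\infty$ has $\beta_\D\in(0,\infty]$.
\end{corl}

\begin{proof}
The first claim follows from \eqref{eq:optimal}. If $\Tr(P_\D)=\infty$, then $\D$ has arbitrarily large positive eigenvalues $\lambda$. By Theorem \ref{thm:lower}, the interval $[0,2\lambda]$ contains at least $\e^{\lambda/C'}-2$ eigenvalues for a suitable $C'$. Hence $\Tr(P_\D\e^{-t\D})\geq\e^{-2t\lambda}(\e^{\lambda/C'}-2)$. Letting $\lambda\to\infty$, we see that the trace is infinite for $t<1/(2C')$.
\end{proof}

\begin{rmk}
The operator $2P_{\D_\psi}-1$ has finite rank commutators with $\A_\psi$, by finite propagation. The failure to lift a finitely summable Fredholm module to an $\Li_{(0),1}$-summable spectral triple was derived in \cite[Theorem 7]{GRU} from the absence of traces. By Corollary \ref{cor:log} it also occurs in the presence of a faithful amenable trace.
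\end{rmk}

\begin{rmk}
Integrality of the counting functions is essential in \eqref{eq:up}. There is no such obstruction for semifinite spectral triples, as one sees by taking $\D=0$ in the finite factor $\pi_\tau(A_\psi)''$.
\end{rmk}

\begin{rmk}
The algebra $A_\psi\ox M_{2^\infty}$ has the same spectral dimension as $A_\psi$, so every value in $[1,\infty]$ is also attained by a simple monotracial UHF-stable algebra. The lower bound is Theorem \ref{thm:lower}. For the upper bound, use $|\D_\psi|\ox1+1\ox\D_1$, where $\D_1\geq1$ defines a spectral triple on $M_{2^\infty}$ that is $p$-summable for all $p>0$ (see \cite{CI} or Proposition \ref{prop:qdfast}).
\end{rmk}

\section{Quasidiagonality and the range of the spectral dimension}
\label{sec:qd}

A separable unital $C^*$-algebra is quasidiagonal if it has a sequence of unital completely positive maps into matrix algebras that is asymptotically multiplicative and asymptotically isometric in operator norm.

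\subsection{Slow growth of the counting function}

\begin{prop}
\label{prop:berg}
If a simple separable unital $C^*$-algebra $A$ has a spectral triple with
$$
\liminf_{r\to\infty}\frac{N_\D(0,r)}{r\sqrt{\log r}}=0,
$$
then $A$ is quasidiagonal.
\end{prop}

\begin{proof}
Let $a_1,\ldots,a_m\in A$ be contractions and $\epsilon>0$. We shall find a non-zero finite rank projection $P$ with $\|[P,a_i]\|\leq3\epsilon$ for all $i$. This suffices. Indeed, compressions by such projections give an asymptotically multiplicative sequence $(\varphi_n)$ of unital completely positive maps. Along any subsequence, $\limsup_n\|\varphi_n(\cdot)\|$ is a non-zero $C^*$-seminorm on $A$, so by simplicity it is the norm.

The maps $t\mapsto\sigma_t(a_i)$ are norm continuous. Averaging them against a Fej\'er kernel produces contractions $b_i$ of propagation at most some $R$, with $\|a_i-b_i\|\leq\epsilon$. The $b_i$ are tridiagonal with respect to the blocks $\H_n:=\chi_{[nR,(n+1)R)}(|\D|)\H$, $n\geq0$. If a zero block comes after a non-zero one, then the projection onto the preceding blocks commutes with the $b_i$, and we are done. So we assume that $\H_n\neq0$ for all large $n$.

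Fix an integer $\ell\geq\pi/\epsilon$. We group the blocks into windows
$$
K_k:=\bigoplus_{l=0}^\ell K_{k,l},\qquad K_{k,l}:=\H_{k(\ell+1)+l},
$$
and let $b_i^{(k)}$ be the compression of $b_i$ to $K_k$. Choose $\eta>0$ with $8m\eta^2\log(1+4/\epsilon)\leq1/2$. By hypothesis there are arbitrarily large $N$ for which the first $N$ windows have total dimension at most $\eta N\sqrt{\log N}$. At least $N/2$ of them then have dimension at most $M:=2\eta\sqrt{\log N}$.

For each $d\leq M$, partition the unit ball of $M_d(\C)$ into at most $(1+4/\epsilon)^{2d^2}$ sets of diameter at most $\epsilon$. Fix orthonormal bases of the blocks. Define the type of a window of dimension at most $M$ as the list of the dimensions of its blocks, together with the sets containing $b_1^{(k)},\ldots,b_m^{(k)}$. The number of types is at most
$$
(M+1)^{\ell+1}(1+4/\epsilon)^{2mM^2}\leq(M+1)^{\ell+1}N^{1/2}=o(N).
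$$
So two windows $K_k$ and $K_{k'}$, with $k<k'$ and all blocks non-zero, have the same type. Identifying them by means of the bases, we have $\|b_i^{(k)}-b_i^{(k')}\|\leq\epsilon$.

Let $r_l\in M_2(\C)$ be the projection onto the vector $(\sin\frac{\pi l}{2\ell},\cos\frac{\pi l}{2\ell})$. Define $P$ to be $1\ox r_l$ on $K_{k,l}\oplus K_{k',l}=K_{k,l}\ox\C^2$, to be $1$ on the blocks between the two windows, and to be $0$ on all other blocks. This is a non-zero finite rank projection. It equals $0$ on $K_{k,0}$ and $K_{k',\ell}$, and $1$ on $K_{k,\ell}$ and $K_{k',0}$. By tridiagonality, it therefore commutes with $b_i-(b_i^{(k)}\oplus b_i^{(k')})$. Since $\|[P,x]\|\leq\|x\|$ for every $x$, we conclude that
$$
\|[P,a_i]\|\leq2\epsilon+\|[P,b_i^{(k)}\ox1]\|\leq2\epsilon+2\max_l\|r_{l+1}-r_l\|\leq2\epsilon+\pi/\ell\leq3\epsilon,
$$
as required.
\end{proof}

\subsection{Spectral triples on simple quasidiagonal algebras}

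\begin{prop}
\label{prop:qdfast}
A simple separable unital quasidiagonal $C^*$-algebra $A$ has a $\psi$-summable spectral triple for every decreasing $\psi:[0,\infty)\to(0,\infty)$.
\end{prop}

\begin{proof}
We may assume that $A$ is infinite-dimensional and acts irreducibly on a separable Hilbert space. The representation is faithful and its image contains no non-zero compact operator. By a theorem of Voiculescu \cite[Theorem 7.2.5]{BO}, in such a representation of a quasidiagonal algebra there are finite rank projections $P_n\nearrow1$ with $\|[P_n,a]\|\to0$ for all $a\in A$. Passing to a subsequence, we arrange that $\sum_n\|[P_n,a]\|<\infty$ for $a$ in a dense set. Put
$$
\Psi_N(x):=x-P_NxP_N-\sum_{n\geq N}(P_{n+1}-P_n)x(P_{n+1}-P_n).
$$
This is a $\sigma$-weakly continuous idempotent map of norm at most $2$, and it preserves $\Ko$. For $a$ in the dense set, $\Psi_N(a)$ is compact of norm at most $2\sum_{n\geq N}\|[P_n,a]\|$. Hence $\Psi_N(a)\in\Ko$ and $\Psi_N(a)\to0$ for all $a\in A$.

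Let $k\in\Psi_N(\Ko)$. By Kaplansky's density theorem, $k$ is a $\sigma$-weak limit of elements $b_i\in A$ with $\|b_i\|\leq\|k\|$. Then $\Psi_N(b_i)\to k$ in the weak topology of the Banach space $\Ko$. By Mazur's theorem, some convex combination $b$ satisfies $\|k-\Psi_N(b)\|\leq\|k\|/2$. The remainder again lies in $\Psi_N(\Ko)$. Iterating and summing, we find $b\in A$ with $\Psi_N(b)=k$ and $\|b\|\leq2\|k\|$.

Taking $k=\Psi_N(a)$, we see that $a$ lies within $2\|\Psi_N(a)\|$ of the $*$-algebra $A_N:=A\cap\ker\Psi_N$. So the increasing union $\A:=\bigcup_NA_N$ is dense. The elements of $A_N$ commute with $P_n$ for all $n\geq N$. Thus, with $P_0:=0$, the operator $\D:=\sum_{n\geq 1}\lambda_n(P_n-P_{n-1})$ defines a spectral triple over $\A$ for any positive sequence $\lambda_n\to\infty$. It is $\psi$-summable if $\lambda_n$ grows fast enough.
\end{proof}

\subsection{The range of the spectral dimension}

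\begin{proof}[Proof of Theorem \ref{main:qd}]
Propositions \ref{prop:berg} and \ref{prop:qdfast} give $1\Rightarrow2\Rightarrow3$, and $3\Rightarrow1$ follows by taking $\psi(t)=1/(1+t)$. Given $b>1/2$, choose $b'\in(1/2,b)$ and an admissible $\psi$ with $\psi(t)\sim(\log t)^{b'}/t$. Then $N_{\D_\psi}(0,r)=O(r(\log r)^{b'})=o(r(\log r)^b)$. On the other hand, $A_\psi$ has no $\psi^2$-summable spectral triple by Theorem \ref{thm:lower}, so it satisfies neither 3 nor 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:range}]
A spectral triple with resolvent in $\cL^{(1,\infty)}$ has $N_\D(0,r)=O(r)$. If a simple separable unital $A$ has such a triple, and in particular if $\sdim(A)<1$, then $A$ is quasidiagonal by Theorem \ref{main:qd}. By the same theorem, a quasidiagonal $A$ has $\sdim(A)=0$ and has no optimal ideal. This excludes the values in $(0,1)$, and the ideals $\cL^{(d,\infty)}$ with $d\leq1$. Proposition \ref{prop:liexists} excludes $\Li_s$ for $s<1$.

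Conversely, apply Theorem \ref{main:realize} with $g(t)$ asymptotic to $t/\log t$, to $t^{1/d}$ with $d>1$, and to $(\log t)^s$ with $s\geq1$. This gives simple algebras of spectral dimension $1$, $d$ and $\infty$ respectively. In the last two cases the optimal ideals are $\cL^{(d,\infty)}$ and $\Li_s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Berg} I. D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1975), 377--383.

\bibitem{BK} B. Blackadar, E. Kirchberg, \emph{Inner quasidiagonality and strong NF algebras}, Pacific J. Math. \textbf{198} (2001), 307--329.

\bibitem{BR} O. Bratteli, D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 1}, second edition, Springer, 1987.

\bibitem{Brown} N. P. Brown, \emph{Invariant means and finite representation theory of $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{184} (2006).

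\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, American Mathematical Society, 2008.

\bibitem{BD} J. W. Bunce, J. A. Deddens, \emph{A family of simple $C^*$-algebras related to weighted shift operators}, J. Funct. Anal. \textbf{19} (1975), 13--24.

\bibitem{CP} P. S. Chakraborty, A. K. Pal, \emph{An invariant for homogeneous spaces of compact quantum groups}, arXiv:1405.4149.

\bibitem{CI} E. Christensen, C. Ivan, \emph{Spectral triples for AF $C^*$-algebras and metrics on the Cantor set}, J. Operator Theory \textbf{56} (2006), 17--46.

\bibitem{Con} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{DGL} R. J. Deeley, M. Goffeng, L. Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

\bibitem{Gabe} J. Gabe, \emph{Quasidiagonal traces on exact $C^*$-algebras}, J. Funct. Anal. \textbf{272} (2017), 1104--1120.

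\bibitem{GM} M. Goffeng, B. Mesland, \emph{Spectral triples and finite summability on Cuntz-Krieger algebras}, Doc. Math. \textbf{20} (2015), 89--170.

\bibitem{GRU} M. Goffeng, A. Rennie, A. Usachev, \emph{Constructing KMS states from infinite-dimensional spectral triples}, arXiv:1811.06923.

\bibitem{JK} K. Jacobs, M. Keane, \emph{0-1-sequences of Toeplitz type}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{13} (1969), 123--131.

\bibitem{Mor} M. Moradi, \emph{Quasidiagonal traces need not form a face}, arXiv:2609.18793.

\bibitem{Oz} N. Ozawa, \emph{The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal}, arXiv:2609.08892.

\bibitem{Pis} G. Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219.

\bibitem{SZ} A. Skalski, J. Zacharias, \emph{A note on spectral triples and quasidiagonality}, Expo. Math. \textbf{27} (2009), 137--141.

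\bibitem{TWW} A. Tikuisis, S. White, W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. \textbf{185} (2017), 229--284.

\bibitem{Voi} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990), 1--36.

\bibitem{Was} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
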